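# Penalization of reflected SDEs in non-smooth, non-convex domains: a proof by one supermartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Wu proved that, in any domain satisfying Saisho's conditions (A) and (B), penalized controlled diffusions converge to the reflected diffusion in every $L^p$, uniformly in time and in the control. We give a short proof that uses only Itô calculus and the maximal inequality for supermartingales. It needs no estimate of the total variation of the reflection or penalty terms, and it gives the rate $n^{-\theta}$ for every $\theta<1/4$. One ingredient is that condition (C) of Lions and Sznitman, usually imposed as an extra hypothesis, follows from (A) and (B).

## 1. The theorem and previous work

### Setting

Let $D\subset\mathbb R^d$ be a domain, possibly unbounded. Put $K=\bar D$ and $\psi(y)=\operatorname{dist}(y,K)^2$. For $z\in\partial D$ define
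$$N_{z,r}=\{\mathbf n:\ |\mathbf n|=1,\ B(z-r\mathbf n,r)\cap D=\emptyset\},\qquad N_z=\bigcup_{r>0}N_{z,r}.$$
The hypotheses are those of Ren and Wu [RW].

**(A)** There is $r_0>0$ such that $N_z=N_{z,4r_0}\ne\emptyset$ for all $z\in\partial D$.

**(B)** There are $\delta>0$, $\beta\ge1$ and unit vectors $l_x$, $x\in\partial D$, such that $\langle l_x,\mathbf n\rangle\ge1/\beta$ whenever $z\in\partial D\cap B(x,\delta)$ and $\mathbf n\in N_z$.

**(H)** The coefficients $\sigma(t,x,a)$ and $b(t,x,a)$ are bounded, measurable and uniformly Lipschitz in $x$. They vanish when $\psi(x)\ge 9r_0^2$.

Let $w$ be a Brownian motion. A control $\iota$ is a process with values in a compact metric space $U$, progressively measurable for the filtration of $w$. The reflected equation on $[0,T]$ is
$$dX=\sigma(t,X,\iota)\,dw+b(t,X,\iota)\,dt+\mathbf n\,d\ell,\qquad X(0)=x\in K. \tag{1}$$
Here $X$ is continuous, adapted and $K$-valued, and $\ell$ is continuous, adapted and nondecreasing. For $d\ell$-almost every $t$ we have $X(t)\in\partial D$ and $\mathbf n(t)\in N_{X(t)}$.

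Let $\rho$ be a nondecreasing $C^1$ function with $\rho(s)=s$ for $s\le4r_0^2$ and $\rho(s)=9r_0^2$ for $s\ge9r_0^2$. Put $\varphi=\rho\circ\psi$. The penalized equation is
$$dX_n=\sigma(t,X_n,\iota)\,dw+b(t,X_n,\iota)\,dt-\tfrac n2\nabla\varphi(X_n)\,dt,\qquad X_n(0)=y. \tag{2}$$

As in [RW], solvability of these equations is part of the setting. For (1) see Saisho [Sa]; for (2) it is classical when $\rho'$ is Lipschitz. Our proof applies to any solutions and uses only the definitions just given.

**Theorem 1.** *Assume (A), (B) and (H). For $p\ge1$ and $0<\theta<1/4$ there is a constant $C$ such that*
$$\Big\|\sup_{t\le T}|X_n(t)-X(t)|\Big\|_{L^p}\le C\big(n^{-\theta}+|x-y|+\psi(y)^{1/4}\big)$$
*for all $n\ge1$, all probability spaces and controls, all $x\in K$, and all $y$ with $\psi(y)\le9r_0^2$. In particular, for $y=x$,*
$$\lim_{n\to\infty}\ \sup_\iota\ E\sup_{t\le T}|X_n(t)-X(t)|^p=0. \tag{3}$$

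Statement (3) is the main convergence theorem of [RW] (Theorem 2.6 there). Their Theorem 2.5 follows from it by the triangle inequality.

### Previous results

For convex domains, penalization goes back to Lions, Menaldi and Sznitman [LMS] and Menaldi [M]. Menaldi's argument gives every rate $n^{-\theta}$, $\theta<1/4$, in bounded convex domains; see the last remark in [Sł]. Słomiński [Sł] obtained $(\log n/n)^{1/4}$ in all convex domains and $(\log n/n)^{1/2}$ in convex polyhedra.

Under (A) and (B), Saisho and Tanaka [ST] treated reflected Brownian motion. Ren and Wu proved (3), without a rate. Theirs is the only proof I know in this generality. It uses:

1. a pathwise bound on the variation of the penalty term, based on a decomposition of the path and on Lemmas 5.1 and 5.3 of [ST];
2. a time change and Fernique's theorem, to integrate that bound;
3. a bound on $\sup_t\psi(X_n(t))$, from a time discretization and moment estimates for the modulus of continuity of Itô processes;
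4. a localized stochastic Gronwall argument, which also needs control of $\ell(T)$ and gives convergence in probability;
5. uniform moment bounds, to pass to $L^p$.

The method of [Sł] also rests on variation bounds and on the modulus of continuity.

### What is new

We replace all five steps by a single computation: for suitable constants, the process
$$e^{-Ct}\Big(e^{\lambda[L\psi(X_n)-f(X)-f(X_n)]}\big(|X-X_n|^{4k}+\psi(X_n)^k\big)+n^{1-k}\Big)$$
is a supermartingale. Two observations make this possible.

* Conditions (A) and (B) already provide $f\in C_b^2$ with inward normal derivative at least $1$, as an explicit sum of bumps (Lemma 2). This is condition (C). It is assumed in addition to (A) and (B) in [AS] and in [RW, §§3–5], and Aida [A] devoted a separate argument to avoiding it in the Wong–Zakai theorem. I have not found the implication in the literature.
* Adding $\psi(X_n)^k$ to $|X-X_n|^{4k}$ closes the differential inequality, so no preliminary estimate on either process is needed.

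The weight $e^{-\lambda(f(x)+f(y))}$ is due to Lions and Sznitman [LS]. Applying Itô's formula to powers of the distance goes back to the convex case [M].

Sections 2 and 3 contain the whole proof. The appendix, which Theorem 1 does not need, recovers the application to HJB equations in [RW] without condition (C).

## 2. Geometry

Put $r=4r_0$. By (A), $|x-z+r\mathbf n|\ge r$ for $x\in K$, $z\in\partial D$ and $\mathbf n\in N_z$. Squaring gives
$$\langle z-x,\mathbf n\rangle\le\frac{|z-x|^2}{2r}. \tag{4}$$

We first recall, with proofs, the standard facts about the projection [F] that give (2) its meaning. If $z$ is a point of $K$ nearest to $y\notin K$, then $B(y,|z-y|)$ misses $D$. Hence $(z-y)/|z-y|\in N_z$. If $z,z'$ are nearest to $y,y'$, adding two instances of (4) gives
$$\big\langle z-z',(z-y)-(z'-y')\big\rangle\le\frac{|z-y|+|z'-y'|}{2r}\,|z-z'|^2 .$$
So on $\{\psi<r^2\}$ the nearest point $\pi(y)$ is unique and locally Lipschitz in $y$. Expanding $\psi(y')\le|y'-\pi(y)|^2$ gives
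$$\psi(y')-\psi(y)\le2\langle y-\pi(y),y'-y\rangle+|y'-y|^2. \tag{5}$$
Together with the same inequality with $y$ and $y'$ exchanged, this shows that $\nabla\psi(y)=2(y-\pi(y))$ on $\{\psi<r^2\}$.

**Lemma 2.** *Under (A) and (B) there is $f\in C_b^2(\mathbb R^d)$ such that $\langle\nabla f(z),\mathbf n\rangle\ge1$ for all $z\in\partial D$ and $\mathbf n\in N_z$.*

*Proof.* Let $\eta=\min\{\delta/4,\ r/(16\beta)\}$. Choose a maximal set of points $x_i\in\partial D$ with mutual distances at least $\eta$. Put
$$c_i=x_i+\eta\, l_{x_i},\qquad f_0(y)=\sum_i\big(9\eta^2-|y-c_i|^2\big)_+^3 .$$
The summands are translates of one $C^2$ function, and the $i$-th vanishes outside $B(x_i,4\eta)$. By comparing volumes, a ball of radius $5\eta$ contains at most $11^d$ of the $x_i$. Hence $f_0\in C_b^2$.

Let $z\in\partial D$ and $\mathbf n\in N_z$. Then
$$\langle\nabla f_0(z),\mathbf n\rangle=6\sum_i\big(9\eta^2-|z-c_i|^2\big)_+^2\,\langle c_i-z,\mathbf n\rangle .$$
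If $|z-c_i|<3\eta$, then $|z-x_i|<4\eta\le\delta$, so (B) and (4) give
$$\langle c_i-z,\mathbf n\rangle=\eta\langle l_{x_i},\mathbf n\rangle-\langle z-x_i,\mathbf n\rangle\ge\frac\eta\beta-\frac{8\eta^2}{r}\ge\frac\eta{2\beta}.$$
Thus every term of the sum is nonnegative. By maximality, some $i$ has $|z-x_i|<\eta$, and so $|z-c_i|<2\eta$. This term alone gives $\langle\nabla f_0(z),\mathbf n\rangle\ge75\eta^5/\beta$. Take $f=\beta f_0/(75\eta^5)$. ∎

## 3. Proof of Theorem 1

Fix an integer $k\ge2$ with $4k>p$ and $k-1\ge4k\theta$. Constants may depend on $k,p,T,D$ and on the bounds and Lipschitz constants of $\sigma,b$. They never depend on $n,\iota,x,y$ or the probability space. For continuous processes, $dZ\le dZ'$ means that $Z'-Z$ is nondecreasing.

Write $Y=X_n$. All coefficients of (2) vanish on the open set $\{\psi>9r_0^2\}$, so almost surely $Y$ is constant on every time interval that it spends there. Since $Y$ is continuous and starts outside this set, it never enters it.

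Let $L$ be a Lipschitz constant of $\nabla f$, and put
$$R=|X-Y|^2,\qquad S=\psi(Y),\qquad G=LS-f(X)-f(Y).$$
Then $S$ and $|G|$ are bounded by constants. By Section 2, the penalty term in (2) equals $\mathbf m\,d\ell'$, where
$$d\ell'=n\rho'(S)\sqrt S\,dt,\qquad \mathbf m=\frac{\pi(Y)-Y}{\sqrt S}\in N_{\pi(Y)}\quad\text{when }S>0 .$$
Put $A=\ell+\ell'$. We never estimate $A$: the terms containing it will cancel.

### Step 1. Three differential inequalities

We claim that
$$dR\le CR\,dt+C(R+\sqrt S)\,dA+H_R\,dw,\qquad |H_R|\le CR, \tag{6}$$
$$dS\le C\,dt-2\sqrt S\,d\ell'+H_S\,dw,\qquad |H_S|\le C\sqrt S, \tag{7}$$
$$dG\le C\,dt-dA+H_G\,dw,\qquad |H_G|\le C. \tag{8}$$

*Proof of (6).* Since $X\in K$, we have $S\le R$, and therefore $|X-\pi(Y)|\le2\sqrt R$. By (4),
$$\langle X-Y,\mathbf n\rangle\le\langle X-\pi(Y),\mathbf n\rangle+\sqrt S\le 2R/r+\sqrt S\qquad d\ell\text{-a.e.},$$
$$\langle Y-X,\mathbf m\rangle=\langle\pi(Y)-X,\mathbf m\rangle-\sqrt S\le 2R/r\qquad d\ell'\text{-a.e.}$$
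Insert these bounds in Itô's formula for $|X-Y|^2$, and use the Lipschitz property of $\sigma$ and $b$ for the other terms.

*Proof of (7).* Sum (5) along the path of $Y$ over a partition of $[s,t]$, and let the mesh tend to zero. The sums converge in probability, and we get
$$S(t)-S(s)\le2\int_s^t\langle Y-\pi(Y),dY\rangle+\int_s^t|\sigma(u,Y,\iota)|^2\,du .$$
By continuity this holds almost surely for all $s<t$ at once. In particular, $S$ is a semimartingale. Now (7) follows from $Y-\pi(Y)=-\sqrt S\,\mathbf m$ and the boundedness of $S,\sigma,b$.

*Proof of (8).* Lemma 2, applied at $X$ and at $\pi(Y)$, gives
$$\langle\nabla f(X),\mathbf n\rangle\ge1\quad d\ell\text{-a.e.},\qquad \langle\nabla f(Y),\mathbf m\rangle\ge1-L\sqrt S\quad d\ell'\text{-a.e.}$$
Apply Itô's formula to $-f(X)-f(Y)$ and add $L$ times (7). The term $-2L\sqrt S\,d\ell'$ absorbs the error $L\sqrt S\,d\ell'$.

### Step 2. The supermartingale

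Let $Q=R^{2k}+S^k$. Both $R$ and $\sqrt S$ are at most $Q^{1/(2k)}$, so
$$R^{2k-1}(R+\sqrt S)\le2Q .$$
Itô's formula, with (6) and (7), therefore gives a constant $\lambda>0$ such that
$$d(R^{2k})\le CQ\,dt+\lambda Q\,dA+2kR^{2k-1}H_R\,dw,$$
$$d(S^k)\le\big[CS^{k-1}-2kn\rho'(S)S^k\big]dt+kS^{k-1}H_S\,dw .$$
The martingale part $H_Q\,dw$ of $dQ$ satisfies $|H_Q|\le C(Q+S^{k-1})$, because $S$ is bounded.

With this $\lambda$, put $\Psi=e^{\lambda G}Q$. The product rule reads
$$e^{-\lambda G}d\Psi=dQ+\lambda Q\,dG+\Big(\tfrac12\lambda^2Q|H_G|^2+\lambda\langle H_G,H_Q\rangle\Big)dt .$$
By (8), $\lambda Q\,dG$ contributes $-\lambda Q\,dA$, which cancels the term $\lambda Q\,dA$ from $dQ$. Since $\rho'\ge0$, we are left with
$$e^{-\lambda G}d\Psi\le\big[C_1Q+C_1S^{k-1}-n\rho'(S)S^k\big]dt+(H_Q+\lambda QH_G)\,dw .$$

The bracket is at most $C(Q+n^{1-k})$. Indeed:

* if $S>4r_0^2$, then $S^{k-1}\le CS^k\le CQ$;
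* if $S\le4r_0^2$, then $\rho'(S)=1$, and $S^{k-1}(C_1-nS)\le C_1^kn^{1-k}$ because the left side is positive only for $S<C_1/n$.

Since $G$ is bounded, it follows that
$$d\Psi\le C_2(\Psi+n^{1-k})\,dt+dM$$
for a continuous local martingale $M$. Hence
$$Z(t)=e^{-C_2t}\big(\Psi(t)+n^{1-k}\big)$$
is a nonnegative local supermartingale, and by Fatou's lemma a supermartingale.

### Step 3. Conclusion

Let $\varepsilon=n^{-\theta}+|x-y|+\psi(y)^{1/4}$. Then $Z(0)\le C\varepsilon^{4k}$, and $|X-Y|^{4k}\le CZ$ on $[0,T]$. The maximal inequality $P(\sup_tZ(t)\ge c)\le Z(0)/c$ gives
$$P\Big(\sup_{t\le T}|X(t)-Y(t)|\ge u\varepsilon\Big)\le\min\{1,Cu^{-4k}\},\qquad u>0 .$$
Multiply by $pu^{p-1}$ and integrate over $u$. Since $p<4k$, we obtain $E\sup_{t\le T}|X-Y|^p\le C\varepsilon^p$. ∎

## Appendix. The Neumann problem without condition (C)

Given Theorem 1 and Lemma 2, the HJB application in [RW, §3] follows by standard arguments from [FS] and [CIL]. We include them for completeness.

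Assume in addition that $\sigma,b$ and the costs $g(t,x,a)$, $h(x)$ are jointly continuous, and that $g,h$ have polynomial growth in $x\in\mathbb R^d$. With $X$ started from $x$ at time $t$, put
$$V(t,x)=\inf_\iota E\Big[\int_t^Tg(s,X,\iota)\,ds+h(X(T))\Big],\qquad \mathcal L^a=\partial_t+\tfrac12\operatorname{tr}(\sigma\sigma^*D^2)+\langle b,\nabla\rangle .$$

Following [RW], an upper semicontinuous $u$ on $(0,T]\times K$ is a *subsolution* if $u(T,\cdot)\le h$ and the following holds. Whenever $\phi\in C^{1,2}$ and $u-\phi$ has a local maximum at $(t,x)\in(0,T)\times K$, we have at that point
$$\min_{a\in U}(\mathcal L^a\phi+g)\ge0,\qquad\text{or}\qquad x\in\partial D\text{ and }\langle\nabla\phi,\mathbf n\rangle\ge0\text{ for some }\mathbf n\in N_x. \tag{9}$$
*Supersolutions* are lower semicontinuous, with minima in place of maxima and all inequalities reversed. By (A), the set of pairs $(z,\mathbf n)$ with $\mathbf n\in N_z$ is closed. So (9) is preserved under limits of points and derivatives.

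**Corollary 3.** *Under these assumptions and (A), (B), (H), the function $V$ is continuous, has polynomial growth, and is both a subsolution and a supersolution. If $u$ is a subsolution, $v$ is a supersolution, and $u^+,v^-$ have polynomial growth, then $u\le v$. Thus $V$ is the unique viscosity solution of polynomial growth.*

We use two classical results, neither of which involves reflection.

*Bellman's principle* ([K, §3.1]; see also [FS, §IV.7]). Consider a controlled SDE in $\mathbb R^d$ with bounded continuous coefficients, uniformly Lipschitz in $x$, and costs as above. Its value function $W$ is continuous and independent of the reference probability system. For any stopping times $\tau=\tau^\iota\in[t,T]$,
$$W(t,x)=\inf_\iota E\Big[\int_t^\tau g(s,X,\iota)\,ds+W(\tau,X(\tau))\Big]. \tag{10}$$

*Theorem on sums* [CIL, Theorem 3.2]. Let $u$ and $-v$ be upper semicontinuous on a locally compact subset of Euclidean space, and let $\Phi$ be $C^2$. Suppose $u(z)-v(z')-\Phi(z,z')$ has a maximum at $(z,z')$. For each $\gamma>0$ there are symmetric matrices $P,P'$ such that $(D_z\Phi,P)$ lies in the closed superjet of $u$ at $z$, $(-D_{z'}\Phi,P')$ lies in the closed subjet of $v$ at $z'$, and
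$$\operatorname{diag}(P,-P')\le D^2\Phi+\gamma(D^2\Phi)^2.$$

*Proof of Corollary 3.* For $j\ge1$ let $\chi(t,x)=e^{\mu(T-t)-(j+1)f(x)}(1+|x|^2)^j$. For large $\mu$, differentiation and Lemma 2 give
$$\mathcal L^a\chi\le0,\qquad \langle\nabla\chi,\mathbf n\rangle\le-\chi\le-c<0\quad(x\in\partial D,\ \mathbf n\in N_x). \tag{11}$$

**Existence.** By (11), $\chi(s,X(s))$ is a supermartingale. As in Step 3, this gives $\|\sup|X|\|_{L^p}\le C_p(1+|x|)$ for all $p$. By Theorem 1 with $x=\pi(y)$, the corresponding bound holds for $X_n$, uniformly in $n$.

Take $\rho$ smooth, and let $V_n$ be the value function of (2). The moment bounds show that $V$ on $K$, and $V_n$ on $\{\psi\le9r_0^2\}$, have polynomial growth uniformly in $n$. Theorem 1 and uniform integrability give
$$V_n(t_n,y_n)-V(t_n,\pi(y_n))\to0$$
whenever $(y_n)$ is bounded and $\psi(y_n)\to0$. So $V_n\to V$ locally uniformly on $[0,T]\times K$, and $V$ is continuous. Moreover, $V_n(t_n,y_n)\to V(t,x)$ whenever $(t_n,y_n)\to(t,x)\in[0,T]\times K$. The expectations in (10) for $(V_n,X_n)$ therefore converge uniformly in $\iota$, and (10) holds for $V$ and the reflected process.

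Let $V-\phi$ have a local maximum at $(t,x)$. We may assume that it is strict and equal to $0$. Suppose (9) fails. Then for some $a\in U$, on a small closed ball $B$ around $(t,x)$, we have $\mathcal L^a\phi+g<0$ and $\langle\nabla\phi,\mathbf n\rangle<0$ for all normals. Also $V\le\phi-c'$ on $\partial B\cap([0,T]\times K)$ for some $c'>0$.

Let $\tau$ be the first time $(s,X(s))$ hits $\partial B$. For the constant control $a$, Itô's formula shows that the expectation in (10) is at most $V(t,x)-c'$, a contradiction. At a local minimum, failure of the supersolution condition gives the reverse inequalities for every $a$. The expectation is then at least $V(t,x)+c'$ for every control, again a contradiction.

**Comparison.** Suppose $u>v$ somewhere. Take $2j$ larger than the growth exponents of $u^+$ and $v^-$, and put
$$\tilde u=u-\epsilon\chi-\epsilon/t,\qquad \tilde v=v+\epsilon\chi+\epsilon/t,$$
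with $\epsilon>0$ so small that $m=\max(\tilde u-\tilde v)>0$. For $\kappa\ge\alpha\ge1$, let $(t,x,s,y)$ maximize
$$\tilde u(t,x)-\tilde v(s,y)-\tfrac\alpha2|x-y|^2-\tfrac\kappa2(t-s)^2 .$$
The maximizers lie in a fixed compact subset of $((0,T]\times K)^2$, and $\alpha|x-y|^2+\kappa(t-s)^2\le C$. Let $\omega$ be a modulus of continuity of $\sigma,b$ on the relevant compact set. Let $\alpha\to\infty$, with $\kappa=\kappa(\alpha)$ so large that $\alpha\,\omega(|t-s|)\to0$.

Along a subsequence, $(t,x)$ and $(s,y)$ have a common limit $(\hat t,\hat x)$. Semicontinuity gives
$$m+\limsup\tfrac\alpha2|x-y|^2\le(\tilde u-\tilde v)(\hat t,\hat x)\le m .$$
Hence $\alpha|x-y|^2\to0$ and $\hat t<T$. By (4) and (11), for large $\alpha$,
$$\langle\alpha(x-y)+\epsilon\nabla\chi(t,x),\mathbf n\rangle<0\quad\text{if }x\in\partial D,\ \mathbf n\in N_x,$$
$$\langle\alpha(x-y)-\epsilon\nabla\chi(s,y),\mathbf n\rangle>0\quad\text{if }y\in\partial D,\ \mathbf n\in N_y.$$
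So the boundary alternatives are excluded for both $u$ and $v$.

Apply the theorem on sums in the space-time variables, with $\gamma=1/\alpha$. The spatial blocks of the matrices satisfy
$$\langle P\zeta,\zeta\rangle-\langle P'\zeta',\zeta'\rangle\le3\alpha|\zeta-\zeta'|^2.$$
Choose $a$ attaining the minimum in the inequality for $v$, and subtract that inequality from the one for $u$. Using $\mathcal L^a\chi\le0$, we get
$$\frac{2\epsilon}{T^2}\le\tfrac32\alpha|\Delta\sigma|^2+\alpha|x-y|\,|\Delta b|+|\Delta g|,$$
where $\Delta F=F(t,x,a)-F(s,y,a)$. The right side tends to $0$, a contradiction. ∎
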